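\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthms}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\fml}[1]{\mathfrak{#1}}
\newcommand{\cmpl}[1]{\widehat{#1}}
\newcommand{\HH}[1]{\underline{\mathrm{H}}_{#1}}
\newcommand{\HS}[1]{\underline{\mathrm{HS}}_{#1}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exal}{Exal}
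\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Isom}{Isom}

\title{The Hilbert $2$-Stack}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $X\to S$ be a quasi-separated morphism of algebraic stacks. We show that proper flat families of algebraic stacks with a quasi-finite, possibly non-representable, morphism to $X$ form an algebraic $2$-stack. Nothing is assumed about the stabilizers of $X$, the separatedness of its diagonal, or its finiteness over $S$. We deduce a necessary and sufficient condition for the algebraicity of the Hilbert stack of Hall and Rydh.
\end{abstract}
\maketitle

\section*{Introduction}
Fix a morphism of algebraic stacks $X\to S$. For an $S$-scheme $T$, let $\HH{X/S}(T)$ be the $2$-groupoid of quasi-finite morphisms $Z\to X\times_ST$, where $Z$ is an algebraic stack that is proper, flat, and finitely presented over $T$. We call $\HH{X/S}$ the \textbf{Hilbert $2$-stack}.

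The objects for which $Z\to X\times_ST$ is representable form the Hilbert stack $\HS{X/S}$ of Hall and Rydh. Their main theorem \cite[Thm.~2]{HR14} says that $\HS{X/S}$ is algebraic when $X\to S$ is locally of finite presentation, its stabilizers are affine, and its diagonal is quasi-compact and separated. We prove three results.

\begin{mainthms}\label{thm:main}
If $X\to S$ is quasi-separated, then $\HH{X/S}$ is an algebraic $2$-stack whose second diagonal over $S$ is quasi-affine. It is locally of finite presentation over $S$ if $X$ is.
\end{mainthms}

\begin{mainthms}\label{thm:sharp}
Let $S$ be locally noetherian, and let $X\to S$ be quasi-separated and locally of finite type. The points of $X$ with proper stabilizer over $S$ form an open substack $X^{\pr}$, and the following are equivalent:
\begin{enumerate}
\item $\HS{X/S}$ is an algebraic stack;
\item $\HS{X/S}$ is open in $\HH{X/S}$;
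\item the diagonal of $X^{\pr}\to S$ is separated.
\end{enumerate}
When they hold, $\HS{X/S}\to S$ has quasi-affine diagonal.
\end{mainthms}

\begin{mainthms}\label{thm:ex}
Let $(R,\fml m)$ be a complete noetherian local ring with perfect residue field, and let $X$ be a quasi-separated algebraic stack, locally of finite type over $R$. Then completion is an equivalence between the $2$-categories of
\begin{enumerate}
\item quasi-finite morphisms $Z\to X$ with $Z$ proper over $R$, and
\item adic systems of quasi-finite morphisms $(Z_n\to X)_{n\geq0}$ with $Z_n$ proper over $R/\fml m^{n+1}$.
\end{enumerate}
\end{mainthms}

In none of these results is $Z$ required to be tame or to have finite stabilizers. The one hypothesis of Theorem~\ref{thm:main} cannot be omitted (Example~\ref{ex:tate}). We make no claim about the quasi-compactness of the first diagonal of $\HH{X/S}$. The base ring in Theorem~\ref{thm:ex} is less general than in the existence theorem \cite[Thm.~4.3]{HR14}, but it is all that Artin's criterion requires.

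\subsection{Background}
The Hilbert functor of a non-separated space is not algebraic \cite{LS08}, because a closed immersion may deform to a morphism that is not one. The remedy, proposed by Artin \cite[Appendix]{Art74} and carried out in \cite{HR14}, is to admit all representable quasi-finite morphisms. Hall and Rydh later removed the hypothesis of finite presentation \cite[Thm.~A]{HR15}, keeping those on the stabilizers and the diagonal. More is known for families of dimension zero, see \cite{Ryd11} and \cite[Thm.~5.1]{HR18}. When the source $Z$ is fixed, Tannaka duality shows that Hom-stacks are algebraic for all quasi-separated targets with affine stabilizers that are locally of finite presentation \cite[Thm.~1.2]{HR19}. That method algebraizes morphisms out of a given proper stack, but it does not algebraize the source.

It was suggested in \cite[Rem.~4.6]{HR14} that the existence theorem for representable morphisms might survive when the diagonal is not separated. It does not.

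\begin{ex}
Let $R=\mathbb C[\![t]\!]$, and let $G$ be the quotient of the constant group $(\Z/2)_R$ by the open subgroup that omits only the non-trivial point of the closed fiber. The stack $X=\mathrm BG$ has quasi-finite diagonal. The morphism $\mathrm B(\Z/2)_R\to X$ is an isomorphism modulo every power of $t$, and by Theorem~\ref{thm:ex} it is the only proper algebraization of this system of isomorphisms. It is not representable over the generic point.
\end{ex}

So a representable morphism may deform to a non-representable one, and the moduli problem must be enlarged a second time. Non-representable morphisms have $2$-automorphisms, which is why the answer is a $2$-stack.

\subsection{Outline}
Most of the paper concerns Theorem~\ref{thm:ex}. As in \cite{HR14}, we combine a d\'evissage with a Chow lemma. The d\'evissage used there depends on Zariski's Main Theorem and on Stein factorizations over $X$, which are not available to us. Instead, we show that an adic system $\fml Z$ can be algebraized in each of the following situations:
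\begin{enumerate}
\item it has a suitable flat cover that can be algebraized (\S\ref{sec:formal});
\item it is a square-zero thickening of a system that can be algebraized (\S\ref{sec:formal});
\item a blow-up of $\fml Z$ and a thickening of the center can be algebraized (\S\ref{sec:contr}).
\end{enumerate}
It then remains to find a proper algebraic stack that dominates part of $\fml Z$. When $X$ is a projective scheme, $\fml Z$ is generically a gerbe, and in \S\ref{sec:gerbes} we construct a section over a finite cover. The Chow lemma of \S\ref{sec:chow} reduces the general case to this one. The induction is carried out in \S\ref{sec:ex}, and Theorems~\ref{thm:main} and~\ref{thm:sharp} are deduced in \S\ref{sec:alg}. Two appendices supply the deformation theory and the form of Artin's criterion that we need.

\subsection{Notation}
A morphism is \textbf{quasi-separated} if its diagonal is quasi-compact and quasi-separated. Noetherian stacks are quasi-compact and quasi-separated. Representable means representable by algebraic spaces. A morphism is \textbf{quasi-finite} if it is quasi-separated and of finite type, and each geometric fiber has finitely many points, all with finite stabilizer. The condition on fibers says that the diagonal is quasi-finite and the relative dimension is zero, so it is open on the source.

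An \textbf{algebraic $n$-stack} is an \'etale sheaf of $n$-groupoids that has a smooth cover by a scheme and whose diagonal is representable by algebraic $(n-1)$-stacks. For $n=0$ and $n=1$ these are algebraic spaces and algebraic stacks. For limit arguments we refer to \cite[App.~B]{Ryd15}.

\section{Formal stacks}\label{sec:formal}
We first list the results that we use repeatedly. Let $B$ be a noetherian ring that is complete along an ideal $\fml b$, and let $Y$ be a proper $B$-stack. A subscript $n$ denotes reduction modulo $\fml b^{n+1}$.
\begin{itemize}
\item[(G)] Coherent sheaves on $Y$ have finitely generated cohomology, the theorem on formal functions holds, and $\mathbf{Coh}(Y)\simeq\varprojlim\mathbf{Coh}(Y_n)$ \cite{Ols05}.
\item[(T)] If $B$ is excellent and $T$ is a noetherian stack with affine stabilizers, then $\Hom(Y,T)\simeq\varprojlim\Hom(Y_n,T)$. This is \cite[Thm.~1.1]{HR19} combined with (G).
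\item[(H)] Let $T$ be a $B$-stack of finite type with quasi-finite and separated diagonal. An adic system of representable, separated, quasi-finite morphisms $Z_n\to T_n$ with $Z_n$ proper over $B_n$ comes from such a morphism $Z\to T$ with $Z$ proper over $B$ \cite[Thm.~4.3]{HR14}.
\item[(P)] A regular homomorphism of noetherian rings is a filtered colimit of smooth ones \cite{Pop86}. Hence Artin approximation holds over an excellent ring: a limit preserving functor with a point over a completed local ring has a point over an \'etale neighborhood. Adic completions of excellent rings are excellent \cite{KS21}.
\end{itemize}
We also use the fact that $Y$ is the only open neighborhood of $Y_0$, in the following form.
\begin{itemize}
\item[(O)] Let $u\colon Y\to T$ be a morphism to a quasi-separated $B$-stack of finite type. If all the $u_n$ are flat, or are quasi-finite, or have quasi-finite diagonal, then so does $u$. If $T$ has separated diagonal, then the inertia of $u$ is proper, so the same holds for ``representable'' and for ``representable and \'etale''. If $T$ is proper, it holds for ``surjective'', ``closed immersion'', and ``isomorphism''.
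\end{itemize}

\subsection{Local structure}
The next two lemmas are standard.

\begin{lem}\label{lem:slice}
Let $x$ be a locally closed point of a noetherian stack $T$, with residual gerbe $\mathcal G_x$ and stabilizer of dimension $g$. There is a syntomic morphism $W\to T$, with $W$ affine and with fibers of dimension at most $g$, such that $W\times_T\mathcal G_x$ is the spectrum of a field.
\end{lem}
\begin{proof}
Let $V\to T$ be a smooth affine presentation, and let $v$ be a closed point of the regular scheme $V\times_T\mathcal G_x$. Lift a regular system of parameters at $v$ to functions on a neighborhood of $v$ in $V$. The fibers of $V\to T$ over $x$ are flat over $V\times_T\mathcal G_x$, so these functions form a regular sequence on them at the points above $v$. Their zero locus is therefore syntomic over $T$ near $v$. After shrinking, its fibers over $x$ are torsors under the stabilizer over finite schemes, so they have dimension $g$. Shrinking again gives $W$.
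\end{proof}

\begin{lem}\label{lem:local}
\leavevmode
\begin{enumerate}
\item A quasi-finite stack over an artinian ring is proper.
\item A proper quasi-finite stack over a noetherian scheme has a finite syntomic cover by a scheme \'etale-locally on the base, and globally if the base is local and henselian.
\item Let $(Z_n)$ be an adic system of proper quasi-finite $B_n$-stacks. If $Z_0$ has a finite syntomic cover by a scheme, then $(Z_n)$ comes from a proper quasi-finite $B$-stack.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{lem:slice}, a quasi-finite stack $Z$ has a syntomic cover by an affine scheme $W$ that is quasi-finite over the base. Over an artinian ring both $W$ and $W\times_ZW$ are finite, which proves (1). Over a henselian local ring, the finite part of $W$ is finite and surjective over $Z$ when $Z$ is proper. This proves (2).

In (3), let $W_0\to Z_0$ be the cover. It lifts successively to flat morphisms $W_n\to Z_n$. Indeed, the obstructions lie in $\Ext^2$-groups of $L_{W_0/Z_0}$ \cite{Ols06}, which vanish because $W_0$ is affine and the cover is syntomic. The groupoids $W_n\times_{Z_n}W_n\rightrightarrows W_n$ consist of finite $B_n$-schemes. Their limit is a finite flat groupoid of finite $B$-schemes, and we take its quotient.
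\end{proof}

\subsection{Adic systems}
Until the end of \S\ref{sec:ex}, $(R,\fml m)$ is as in Theorem~\ref{thm:ex}, and $X$ is a quasi-separated stack of finite type over $R$ unless stated otherwise.

A \textbf{formal stack} $\fml Z$ is an adic system $(Z_n)$ of quasi-separated stacks of finite type over $R/\fml m^{n+1}$. Morphisms, their properties, and coherent sheaves are defined level by level. The completion of an $R$-stack $Z$ is denoted $\cmpl Z$. If $\fml Z$ is proper, we call a morphism $\fml Z\to X$ \textbf{effective} if it is the completion of a morphism $Z\to X$ with $Z$ proper over $R$.

A \textbf{chart} is a smooth morphism $\spf B\to\fml Z$. Smooth affine $Z_0$-schemes lift to charts, so surjective charts exist. By (P), the ring $B$ is excellent and a smooth morphism of charts induces a regular homomorphism. Thus a coherent ideal on the schemes $\spec B$ whose formation commutes with regular base change defines a coherent ideal on $\fml Z$. The nilradical is an example, and we call $\fml Z$ \textbf{reduced} if it vanishes.

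A morphism $\fml Y\to\fml Z$ is \textbf{projective} if $\fml Y$ is closed in the projectivization of a coherent sheaf. Over a chart it is the completion of a projective $B$-scheme $Y_B$. We call it \textbf{somewhere dominant} if, for some chart, the image of $Y_B$ contains a generic point of $\spec B$. The blow-up of a coherent ideal is defined on charts and is projective.

\begin{lem}\label{lem:flat}
Let $\fml Z$ be proper and let $\fml Z\to X$ have quasi-finite diagonal. Let $Y\to X$ be a morphism from a proper $R$-stack with finite diagonal. If there is a representable and faithfully flat $X$-morphism $\cmpl Y\to\fml Z$, then $\fml Z\to X$ is effective.
\end{lem}
\begin{proof}
Let $\fml Y^k$ be the $k$-fold product of $\cmpl Y$ over $\fml Z$, and let $T^k$ be the $k$-fold product of $Y$ over $X$. The stack $T^k$ is representable over the $k$-fold product of $Y$ over $R$, so it has quasi-finite and separated diagonal. The morphism $\fml Y^k\to\cmpl{T}^k$ is a pullback of a diagonal of $\fml Z\to X$, so it is representable, separated, and quasi-finite. By (H), $\fml Y^k$ is the completion of a proper stack $Y^k$, which has finite diagonal.

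By (T), the simplicial structure and the morphism to $T^\bullet$ algebraize. By (O), $Y^\bullet$ is a groupoid with representable and faithfully flat projections. Restricting it to a smooth presentation of $Y$ gives a flat groupoid in algebraic spaces, so its quotient $Z$ is an algebraic stack over $X$ \cite[Thm.~6.1]{Art74}. It is proper since $Y^1$ and $Y^2$ are, and $\cmpl Z=\fml Z$.
\end{proof}

\begin{lem}\label{lem:nil}
Let $\fml Z'$ be a proper formal stack over $X$, and let $\fml Z\subseteq\fml Z'$ be defined by a square-zero ideal. If $\fml Z\to X$ is effective, then so is $\fml Z'\to X$.
\end{lem}
\begin{proof}
Write $\fml Z=\cmpl Z$. By (G), the ideal is the completion of a coherent sheaf $M$ on $Z$. Let $M_n$ be the ideal of $Z_n$ in $Z'_n$. By the Artin--Rees lemma, the pro-system $(M_n)$ is isomorphic to $(M/\fml m^{n+1}M)$. It is therefore isomorphic to $(M\otimes_RK_n)$, where $K_n$ is the Koszul complex on the $n$th powers of generators of $\fml m$. The complex $\RHom(L_{Z/X},M)$ has finitely generated cohomology, so it is derived complete. Hence it is the derived limit of the complexes $\RHom(L_{Z/X},M_n)$. Lemma~\ref{lem:exal} now gives
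\[
\Exal_X(Z,M)\simeq\varprojlim_n\Exal_X(Z,M_n).
\]
The pushouts $Z\amalg_{Z_n}Z'_n$ exist \cite[App.~A]{Hal17} and define a point on the right. Let $Z'$ be the corresponding extension of $Z$ by $M$. Fix $k$, and take $n\geq k$ so large that $\ker(M\to M_n)\subseteq\fml m^{k+1}M$. Modulo $\fml m^{k+1}$, the stacks $Z'$, $Z\amalg_{Z_n}Z'_n$, and $Z'_n$ then agree, compatibly in $k$. Thus $\cmpl Z'=\fml Z'$ over $X$.
\end{proof}

\section{Blow-ups and contractions}\label{sec:contr}
In this section we recover a formal stack from a blow-up. The result is modeled on Artin's contraction theorem for algebraic spaces \cite{Art70}. The quasi-finite morphism to $X$ allows a much shorter proof.

\subsection{Contraction squares}
\begin{defn}\label{def:square}
A \textbf{contraction square} is a cartesian square of noetherian stacks with excellent presentations
\[
\xymatrix@-0.8pc{E\ar[r]\ar[d]&Z'\ar[d]^{\pi}\\ D\ar[r]^i&Z}
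\]
in which $i$ is a closed immersion, $\pi$ is proper, representable, and an isomorphism away from $D$, and the ideals $I_D$ and $I_E$ satisfy:
\begin{enumerate}
\item $I_D\to\pi_*I_E$ is an isomorphism;
\item $R^1\pi_*(I_E^k/I_E^{k+1})=0$ for all $k\geq1$.
\end{enumerate}
We then say that $Z$ \textbf{contracts} the diagram $(Z'\leftarrow E\to D)$.
\end{defn}
Contraction squares are stable under smooth base change on $Z$. Condition (1) says that $\Orb_Z=\pi_*\Orb_{Z'}\times_{\pi_*\Orb_E}\Orb_D$. Condition (2) involves only the diagram $(Z'\leftarrow E\to D)$.

\begin{lem}\label{lem:pushout}
Consider a contraction square.
\begin{enumerate}
\item For every noetherian stack $T$, the functor
\[
\Hom(Z,T)\to\Hom(Z',T)\times_{\Hom(E,T)}\Hom(D,T)
\]
is an equivalence.
\item Representable \'etale morphisms to $Z'$ and to $D$ that are identified over $E$ are induced by a unique representable \'etale morphism to $Z$.
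\end{enumerate}
\end{lem}
\begin{proof}
By smooth descent we may assume that $Z$ is affine.

(1) Both sides define stacks on the small \'etale site of $Z$. Call the one on the right $F(T)$. The claim holds for affine $T$ by Definition~\ref{def:square}(1). Let $V\to T$ be a smooth affine presentation. We will show that $F(V)\to F(T)$ is locally surjective. Since $F$ preserves fiber products, the claim for $T$ then follows from the claim for $V\times_TV$. This gives the result for separated schemes, then for algebraic spaces, and then in general.

Local surjectivity is clear away from $D$. Let $z\in D$, and take an object of $F(T)$. After an \'etale localization, $D\to T$ lifts to $V$. The smooth algebraic space $V\times_TZ'\to Z'$ then has a section over $E$. The obstruction to extending it from $V(I_E^k)$ to $V(I_E^{k+1})$ lies in $H^1(E,\pi^*\Theta\otimes I_E^k/I_E^{k+1})$, where $\Theta$ is the pullback to $D$ of the tangent bundle of $V\to T$. This group vanishes by Definition~\ref{def:square}(2). So the section extends to all neighborhoods of $E$. By (T) it extends to $Z'\times_Z\spec\cmpl\Orb_{Z,z}$, and by (P) it extends over an \'etale neighborhood of $z$.

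(2) View the \'etale morphisms as sheaves of sets $F'$, $F_D$, and $F_E$, and put $F=\pi_*F'\times_{\pi_*F_E}i_*F_D$. Then $F=F'$ away from $D$, and $i^*F=F_D$ by proper base change. A comparison of stalks shows that this construction is inverse to pullback.
\end{proof}

\subsection{Contracting formal blow-ups}
Let $\KK$ be a coherent ideal on a formal stack $\fml Z$. Let $\fml D$ be its vanishing locus, $\fml Z'$ its blow-up, and $\fml E$ the exceptional divisor. We call $\KK$ \textbf{deep} if the blow-up square over $\spec B$ is a contraction square for every chart. All large powers of any $\KK$ are deep. Indeed, for $n\gg0$ the sheaf $\Orb(n)$ on the blow-up of a chart has sections $\KK^n$ and no higher cohomology.

\begin{prop}\label{prop:contract}
Let $\fml Z$ be proper, let $\fml Z\to X$ be quasi-finite, and let $\KK$ be deep. Suppose that $(\fml Z'\leftarrow\fml E\to\fml D)$ is, over $X$, the completion of a diagram $\DD=(Z'\leftarrow E\to D)$ of proper $R$-stacks. Then $\fml Z\to X$ is effective.
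\end{prop}
\begin{proof}
By (O), $E\to Z'$ is a closed immersion, $E\to D$ is representable, and the terms of $\DD$ have quasi-finite diagonal over $X$. These diagonals are also separated. By (G), $\DD$ satisfies Definition~\ref{def:square}(2). We call a morphism of such diagrams \emph{\'etale} if it is termwise representable and \'etale and both of its squares are cartesian.

\noindent\textbf{Local contractions.} Let $U\to X$ be a smooth affine presentation. Let $x$ be a closed point of $U_0$, and let $(O,\fml n)$ be the completed local ring of $U$ at $x$. By Lemma~\ref{lem:local}, the system $Z_n\times_X\spec(O/\fml n^{n+1})$ comes from a proper quasi-finite $O$-stack $Z^\natural$. By (G), $\KK$ induces an ideal on $Z^\natural$. Let $\DD^\natural$ be its blow-up diagram.

Completion of charts is flat, and blow-ups commute with flat base change. Hence $\DD^\natural$ and $\DD_O=\DD\times_X\spec O$ have the same $\fml n$-adic completion. The terms of $\DD_O$ have finite stabilizers, so (T) gives a morphism $\DD^\natural\to\DD_O$. It is \'etale by (O), and it is an isomorphism on closed fibers.

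By (P), these data descend to a smooth affine $U$-scheme $U^1$. We obtain an \'etale morphism
\[
\DD^1=(Z'^1\leftarrow E^1\to D^1)\longrightarrow\DD\times_XU^1
\]
and a stack $Z^1$ of finite type over $U^1$, which together have all the properties in Definition~\ref{def:square} except perhaps (1). Condition (2) holds because it is inherited from $\DD$. Now replace $Z^1$ by the relative spectrum of the coherent algebra $\pi_*\Orb_{Z'^1}\times_{\pi_*\Orb_{E^1}}\Orb_{D^1}$. This changes nothing away from $D^1$. The new ideal of $D^1$ is $\pi_*I_{E^1}$, which still generates $I_{E^1}$. So $Z^1$ now contracts $\DD^1$.

The image of $\DD^1\to\DD$ is open and contains all points above the image of $x$ in $X$. The terms of $\DD$ are proper over $R$. After taking a disjoint union over finitely many $x$, we may therefore assume that $\DD^1\to\DD$ is surjective.

\noindent\textbf{Gluing.} Let $\DD^k$ be the $k$-fold product of $\DD^1$ over $\DD$, and let $U^k$ be the $k$-fold product of $U^1$ over $X$. For $k\geq2$, each of the $k$ projections makes $\DD^k$ \'etale over $\DD^1\times_XU^{k-1}$, and this diagram is contracted by $Z^1\times_XU^{k-1}$. By Lemma~\ref{lem:pushout}(2), $\DD^k$ is contracted by a stack $Z^k$ that is smooth and representable over $Z^1$, and $\DD^k=\DD^1\times_{Z^1}Z^k$.

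By Lemma~\ref{lem:pushout}(1), contractions are unique and functorial. Thus $Z^k$ is independent of the projection, and $Z^\bullet$ is a simplicial stack over $X$. It is a groupoid, because $Z^{k+l-1}$ and $Z^k\times_{Z^1}Z^l$ contract the same diagram, whichever projections are used. As in Lemma~\ref{lem:flat}, its quotient is an algebraic stack $Z$ over $X$. It is quasi-separated and of finite type, and it contracts $\DD$ by descent.

The morphism $Y=Z'\amalg D\to Z$ is proper and surjective. So $Z$ is universally closed over $R$, and $Y\times_ZY$ is proper over $R$. It follows that $Y\times_ZY\to Y\times_RY$ is proper, and hence that the diagonal of $Z$ is proper. Thus $Z$ is proper over $R$.

\noindent\textbf{The completion of $Z$.} Each stabilizer of $Z$ is a stabilizer of $D$ or of $Z'$, so $Z\times_XU$ has finite stabilizers. Let $\spf B\to\fml Z$ be a chart whose morphism to $X$ lifts to $U$. Apply (T), with target $Z\times_XU$, to the four terms of the blow-up square over $\spec B$, and then apply Lemma~\ref{lem:pushout}(1). It follows that the morphisms $\fml Z'\to Z$ and $\fml D\to Z$ glue uniquely over this chart. By descent they define an $X$-morphism $u\colon\fml Z\to\cmpl Z$.

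The closed fibers of both $\fml Z$ and $\cmpl Z$ are the union of $D_0$ and $Z'_0\setminus E_0$. Hence $u$ is bijective on geometric points and on stabilizers. Being proper, it is finite. By the theorem on formal functions, both structure sheaves are the fiber product of the direct images of $\Orb_{\fml Z'}$ and $\Orb_{\fml D}$ over that of $\Orb_{\fml E}$. So $u_*\Orb_{\fml Z}=\Orb_{\cmpl Z}$, and $u$ is an isomorphism.
\end{proof}

The blow-ups that we contract come from the projective case of flattening \cite{RG71}.

\begin{lem}\label{lem:flatten}
Let $\fml Z$ be reduced, and let $g\colon\fml Y\to\fml Z$ be projective and somewhere dominant. There is a non-zero deep ideal, with blow-up $\fml Z'$, such that some closed substack of $\fml Y\times_{\fml Z}\fml Z'$ is faithfully flat over $\fml Z'$.
\end{lem}
\begin{proof}
Let $\Phi\neq0$ be the Hilbert polynomial of a non-empty fiber over a generic point of a chart. For each chart, let $U_B\subseteq\spec B$ be the largest open subset over which $Y_B$ is flat with Hilbert polynomial $\Phi$. The reduced complements define an ideal $\mathcal J$, which is non-zero by generic flatness. For $n\gg0$, the sheaf $\mathcal F=g_*\Orb(n)$ is locally free of rank $r=\Phi(n)$ on $U_B$, and $\mathrm{Hilb}^\Phi(Y_B/B)$ is closed in the Grassmannian of rank $r$ quotients of $\mathcal F$.

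Blow up $\mathcal J\cdot\mathrm{Fitt}_r(\mathcal F)$. The pullback of $\mathcal F$, modulo the sections supported outside $U_B$, is locally free of rank $r$ \cite[5.4.3]{RG71}. The resulting morphism to the Grassmannian factors through the Hilbert scheme, since $U_B$ is schematically dense in the blow-up. So the schematic closure of $Y_B|_{U_B}$ is faithfully flat over the blow-up, and these closures glue. A large power of the ideal is deep and has the same blow-up. It is non-zero because $\fml Z$ is reduced.
\end{proof}

\section{Sections of formal gerbes}\label{sec:gerbes}
Let $P$ be a projective $R$-scheme, and let $\fml Z\to P$ be a quasi-finite morphism from a proper formal stack. An \'etale morphism $\spec A\to P$ is \textbf{small} if $Z_0\times_P\spec A$ has a finite syntomic cover by a scheme. By Lemma~\ref{lem:local}, there is a surjective small morphism, and the pullback of $\fml Z$ to $B=\cmpl A$ comes from a proper quasi-finite $B$-stack $Z_B$. By (T), the formation of $Z_B$ commutes with base change between small morphisms.

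We call a gerbe with finite inertia \textbf{good} if the image of the identity section of its inertia is open. Its automorphism groups are then extensions of finite \'etale groups by infinitesimal finite flat groups.

\begin{prop}\label{prop:section}
Let $P$ be integral, and let $D\subset P$ be an effective Cartier divisor. Assume that:
\begin{enumerate}
\item $P\setminus D$ is a scheme over a field;
\item for some surjective small morphism, $Z_B\to\spec B$ is a good gerbe away from $D$;
\item $\fml Z\times_PmD\to P$ is effective for every $m$.
\end{enumerate}
Then there are a finite surjection $Y\to P$ and a $P$-morphism $\cmpl Y\to\fml Z$.
\end{prop}

The difficulty is that $Z_B$ has sections only over finite covers of $B$, and these need not come from covers of $P$. We will use (3) to find algebraic sections modulo $mD$, and lift them by Newton's method. In this section, a \textbf{cover} is a finite surjection $Y\to P$ with $Y$ normal and integral.

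\subsection{Local sections}
Let $f$ be an element of a noetherian ring $B$. We call $V=\spec B[x_1,\dots,x_r]/J$ \textbf{$h$-smooth} if multiplication by $f^h$ on $J/J^2$ factors as $\theta\circ d$, where $d\colon J/J^2\to\bigoplus_i\Orb_V\,dx_i$ is the differential and $\theta$ is $\Orb_V$-linear. This property is stable under base change. It holds for all large $h$ if and only if $V$ is smooth away from $f$. The following lemma is a form of \cite[Lem.~1]{Elk73}.

\begin{lem}\label{lem:newton}
Suppose that $B$ is $f$-adically complete, that $f$ is a non-zerodivisor, that $V$ is $h$-smooth, and that $m>2h$. Then every point of $V(B/f^m)$ agrees modulo $f^{m-h}$ with a point of $V(B)$.
\end{lem}
\begin{proof}
Lift the point to $a\in B^r$. The rule $g\mapsto g(a)/f^m$ defines a linear map $\varphi\colon J/J^2\to B/f^m$. Put $a'_i=a_i-f^{m-h}b_i$, where $b_i$ lifts $\varphi\theta(dx_i)$. For $g\in J$, Taylor's formula gives
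\[
g(a')\equiv g(a)-f^{m-h}\varphi\theta(dg)\equiv0\pmod{f^{2m-2h}}.
\]
Since $2m-2h>m$, we may iterate and pass to the limit.
\end{proof}

\begin{lem}\label{lem:locsec}
Let $Y$ be a cover, and let $U=\spec A\to Y$ be \'etale, with $D|_U=V(f)$. Let $N\to\spec\cmpl A$ be proper, quasi-finite, and surjective, with a smooth affine presentation $V$ that is $h$-smooth over $\cmpl A$. Let $m>2h$, and suppose that $N$ modulo $f^m$ is the pullback of a proper quasi-finite stack $\bar N$ over $A/f^m$.

Then there are a cover $Y'\to Y$, an \'etale morphism $\spec A'\to U\times_YY'$ that is surjective on closed fibers, and a point of $N(\cmpl{A'})$ whose reduction modulo $f^{m-h}$ comes from $\bar N(A'/f^{m-h})$.
\end{lem}
\begin{proof}
We may replace $Y$ by a larger cover, and $U$ by an affine \'etale cover of its closed fiber. Let $y$ be a closed point of $U_0$, with completed local ring $O$. By Lemma~\ref{lem:local}(2), $N$ has a point over a finite $O$-algebra $C$ such that $\spec C\to\spec O$ is surjective. In particular $\bar N(C/f^m)\neq\emptyset$. By Artin approximation, such an algebra exists over an \'etale neighborhood of $y$. So we may assume that there is a finite surjection $\spec C\to U$ with $\bar N(C/f^m)\neq\emptyset$.

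Choose a cover $Y'$ whose function field contains the normal closures of the residue fields of the generic fiber of $\spec C\to Y$. Over the normal scheme $U\times_YY'$, the finite morphism $\spec C\to U$ has a section at every generic point, and hence has a section. So we may assume that there is a point $\sigma\in\bar N(A/f^m)$.

Let $y$ and $O$ be as before. If $f$ vanishes at $y$, then after a finite \'etale extension of $O$, which we absorb into $A$, the point $\sigma$ lifts to $V(O/f^m)$. Lemma~\ref{lem:newton} then gives a point of $N(O)$ that agrees with $\sigma$ modulo $f^{m-h}$. If $f$ is a unit at $y$, then $V$ is smooth and surjective over $O$, and the same conclusion holds after a finite \'etale extension. By Artin approximation over the excellent ring $\cmpl A$, such a point exists over an \'etale $\cmpl A$-algebra that is a neighborhood of $y$. The completion of this algebra is the completion of an \'etale $A$-algebra. Finitely many of these cover $U_0$.
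\end{proof}

\subsection{Global sections}
\begin{proof}[Proof of Proposition~\ref{prop:section}]
We apply Lemma~\ref{lem:locsec} twice, first to find local sections and then to find isomorphisms between them. We may assume that $D$ is principal on the small morphism in (2).

\noindent\textbf{Splitting the diagonal.} Let $\spf C$ be a surjective chart of $\fml T=\fml Z\times_P\fml Z$ that lies over $\spf B$. The diagonal of $\fml Z$ induces a finite $C$-scheme $Q$, which away from $D$ is a torsor under an automorphism group of a good gerbe. If $P\setminus D$ has characteristic zero, put $Q'=Q$. Otherwise $P$ has characteristic $p$, and we let $Q'$ be the schematic image of the relative Frobenius $Q\to Q^{(q)}$ for a large power $q$ of $p$. In either case $Q'$ is finite, \'etale, and surjective over $\spec C$ away from $D$. Let $e$ bound its degree there.

Away from $D$, the $e$-tuples that exhaust a fiber of $Q'$ form an open and closed subscheme of the $e$-fold product of $Q'$ over $C$. Let $N_C$ be its schematic closure. The construction commutes with flat base change, so it defines a finite morphism $\fml N\to\fml T$.

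Choose $h$ such that $N_C$ is $h$-smooth over $C$ and some smooth affine presentation of $Z_B$ is $h$-smooth over $B$. Fix $m>3h$, and let $\bar Z$ algebraize $\fml Z\times_PmD$. By (G), $\fml N\times_PmD$ comes from a finite stack over $\bar Z\times_P\bar Z$.

\noindent\textbf{Sections and isomorphisms.} The proper morphism $Z_B\to\spec B$ is surjective, since the complement of $D$ is dense. Apply Lemma~\ref{lem:locsec} to its pullback to the normalization of $P$. We obtain a cover $Y$, an affine \'etale $Y$-scheme $U$ that covers $Y_0$, and a $P$-morphism $s\colon\cmpl U\to\fml Z$ whose restriction to $(m-h)D$ comes from a morphism $U\times_P(m-h)D\to\bar Z$.

The two pullbacks $s_1$ and $s_2$ of $s$ define a morphism from the completion of $U\times_YU$ to $\fml T$. \'Etale-locally it lifts to $\spf C$. The pullback of $\fml N$ is then finite, surjective, and $h$-smooth, and it is algebraic modulo $(m-h)D$. Since $m-h>2h$, Lemma~\ref{lem:locsec} applies again. After enlarging $Y$, the pullback of $\fml N$ has sections \'etale-locally on $(U\times_YU)_0$.

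In characteristic $p$ we further pull back along the $q$th power Frobenius of $Y$. This morphism is finite because the residue field of $R$ is perfect, and pulling back along it replaces $Q$ by $Q^{(q)}$. In both cases we have achieved the following: \'etale-locally on $(U\times_YU)_0$, the finite scheme $\Isom(s_1,s_2)$ over the completed coordinate ring has finitely many sections that cover it away from $D$.

\noindent\textbf{A finite gerbe.} The completed coordinate rings of \'etale $Y$-schemes are normal. Over a connected one, a section of $\Isom(s_1,s_2)$ is determined by its generic value, so it is among the finitely many sections just found. Hence the sheaf of isomorphisms from $s_1$ to $s_2$ is finite, locally constant, and locally non-empty. The formal sections of $\fml Z$ that are locally isomorphic to $s$ therefore form a gerbe $\mathcal G$ on the \'etale site of $Y_0$, with finite locally constant automorphism groups. It suffices to show that $\mathcal G$ has a global object after pullback to a larger cover.

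The scheme $Y_0$ is connected, so the automorphism groups are forms of a single finite group $G$. By proper base change \cite[XII]{SGA4}, the $\mathrm{Out}(G)$-torsor defined by the band of $\mathcal G$ extends to $Y$. After enlarging $Y$, the band is constant. The gerbe $\mathcal G$ then differs from $\mathrm BG$ by a class in $H^2(Y_0,H)$, where $H$ is the center of $G$ \cite[IV.3.3.3]{Gir71}. This group equals $H^2(Y,H)$, again by proper base change. Finally, the limit of all covers is irreducible and its local rings are strictly henselian, so it has no higher cohomology with constant coefficients. Thus the class dies on some cover.
\end{proof}

\section{Stacks with proper stabilizers}\label{sec:chow}
If $Z\to X$ is quasi-finite, then each stabilizer of $Z$ maps onto a subgroup of a stabilizer of $X$ that has finite index. So a proper stack $Z$ meets only points of $X$ with proper stabilizer. In this section we prove a Chow lemma near such points.

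\begin{lem}\label{lem:dvr}
Let $\Lambda$ be a complete discrete valuation ring with algebraically closed residue field $k$ and fraction field $K$. Let $T$ be a quasi-separated stack of finite type over $\Lambda$, let $a\in T(\Lambda)$, and put $G=\Aut(a)$. Suppose that $G_k$ is proper.
\begin{enumerate}
\item There are a proper group algebraic space $Q$ over $\Lambda$ and an \'etale homomorphism $Q\to G$ that is an isomorphism on completions.
\item The image of $Q_K$ contains $G_K^0$, and $G_K$ is proper of the same dimension as $G_k$.
\end{enumerate}
\end{lem}
\begin{proof}
Apply (H) to the identity of $\cmpl G$. The resulting morphism $Q\to G$ is \'etale by (O), and (T) makes it a homomorphism of groups. The image of $Q_K$ is an open subgroup, so it contains $G_K^0$ and $G_K$ is proper. By semicontinuity, $\dim G_K\leq\dim G_k$.

Let $W\to T$ be given by Lemma~\ref{lem:slice} at the point $a_k$. The algebraic space $F=W\times_T\spec\Lambda$ is flat over $\Lambda$, and $F_k\cong G_k$. By (H) and (O), there is an \'etale morphism $F'\to F$ with $F'$ proper and $F'_k=F_k$. Since $F'$ is flat, $\dim F'_K=\dim G_k$. The image of $F'_K$ in the affine scheme $W_K$ is finite, and the non-empty fibers of $F_K\to W_K$ are torsors under $G_K$. Hence $\dim G_K\geq\dim G_k$.
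\end{proof}

\begin{cor}\label{cor:open}
Let $S$ be locally noetherian, and let $X\to S$ be quasi-separated and locally of finite type. The locus $X^{\pr}$ of points with proper stabilizer is open, and the dimension of the stabilizer is locally constant on it.
\end{cor}
\begin{proof}
By Lemma~\ref{lem:dvr}, generization preserves this locus and the dimension. If the generic point of a closed irreducible substack lies in $X^{\pr}$, then so does a dense open subset of it, by spreading out. The result follows.
\end{proof}

The proof of the next result follows Olsson's Chow lemma \cite{Ols05} in extending a generic section locally and blowing up to control the gluing. Since $X$ is not separated, the local sections will glue only to a stack.

\begin{prop}\label{prop:chow}
Let $X$ be quasi-separated and of finite type over $R$, with proper stabilizers. There are morphisms $X''\to X'\to X$ such that
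\begin{enumerate}
\item $X'\to X$ is projective and surjective;
\item $X''\to X'$ is proper, representable, and faithfully flat;
\item $X''$ has a quasi-finite morphism to a projective $R$-scheme.
\end{enumerate}
\end{prop}
\begin{proof}
We may assume that $X$ is integral. All its stabilizers then have the same dimension $g$. By Lemma~\ref{lem:slice}, there is a flat cover $W\to X$ by an affine scheme, with fibers of dimension at most $g$. Let $\mathcal G$ be the generic residual gerbe and $K$ its residue field. Choose a finite extension $L/K$ and a point $\xi\in\mathcal G(L)$. The fiber $F=W\times_{X,\xi}\spec L$ is an $\Aut(\xi)$-torsor over $(W\times_X\mathcal G)\otimes_KL$. The latter is therefore finite over $L$.

After enlarging $L$, we may choose an $L$-point in each geometric component of $F$. These points are pairs $(w_i,\varphi_i)$, where $w_i\in W(L)$ and $\varphi_i\colon\xi\to w_i$ is an isomorphism in $X(L)$. Every field-valued point of $F$ has the form $(w_i,\gamma\varphi_i)$ with $\gamma\in\Aut(w_i)^0$.

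\noindent\textbf{Construction.} Let $P$ be an integral projective $R$-scheme with function field $L$, and let $P_i$ be the closure of the graph of $w_i$ in $P\times_RW$. After blowing up $P$, each $P_i\to P$ is flat \cite[5.2.2]{RG71}, hence an open immersion. Put $\Pi=\coprod_iP_i$ and $\Gamma=\Pi\times_{X\times_RP}\Pi$. The generic fiber of $\Gamma\to P$ is $\coprod_{i,j}\Isom(w_i,w_j)$. Let $\Gamma'\subseteq\Gamma$ be its schematic closure, and let $\Gamma''\subseteq\Gamma'$ be the schematic closure of the points $\varphi_j\varphi_i^{-1}$. After blowing up $P$ again, $\Gamma'$ and $\Gamma''$ are flat over $P$ \cite[5.7.9]{RG71}. They are then subgroupoids of $\Gamma$, because this is so generically.

Put $X'=[\Pi/\Gamma']$ and $X''=[\Pi/\Gamma'']$. The morphisms $X''\to X'\to X\times_RP$ are representable and separated, since the subgroupoids are closed. The first is faithfully flat. By flatness, the fibers of $\Gamma''\to P$ have dimension $0$ and those of $\Gamma'\to P$ have pure dimension $g$. So $X''\to P$ is quasi-finite. Also, the geometric fibers of $X'\to P$ have finitely many points, with stabilizers of dimension $g$, so $X'\to X\times_RP$ is quasi-finite.

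It remains to prove that $X''\to X\times_RP$ is proper. It then follows that $X''\to X'$ is proper and $X'\to X\times_RP$ is finite. Thus $X'\to X$ is projective, and it is surjective since it is dominant.

\noindent\textbf{Properness.} The point $\spec L$ is dense in $X''$. In the valuative criterion it therefore suffices to consider a discrete valuation ring $\Lambda$ whose fraction field $K'$ contains $L$, a point $a\in X(\Lambda)$, and an isomorphism $\psi\colon\xi_{K'}\to a_{K'}$. We may extend $\Lambda$ freely. So we assume that it is complete with algebraically closed residue field, and that $a$ lifts to $w\in W(\Lambda)$.

Then $(w_{K'},\psi)=(w_i,\gamma\varphi_i)$ for some $i$ and some $\gamma\in\Aut(a_{K'})^0$. By Lemma~\ref{lem:dvr}, after a further extension $\gamma$ lifts to the proper group $Q$, and so it extends to an automorphism of $a$. The morphism $\spec\Lambda\to P\times_RW$ factors through $P_i$ and hence defines a $\Lambda$-point of $X''$. Together with $\gamma$, it is the required lift.
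\end{proof}

\section{The Existence Theorem}\label{sec:ex}
We first reduce the algebraization of morphisms to that of objects.

\begin{lem}\label{lem:graph}
Let $Y$ and $Z$ be proper $R$-stacks over $X$, and suppose that $Z\to X$ has quasi-finite diagonal. Then $\Hom_X(Y,Z)\to\Hom_X(\cmpl Y,\cmpl Z)$ is fully faithful. The graph $\cmpl Y\to Y\times_XZ$ of a morphism $\varphi\colon\cmpl Y\to\cmpl Z$ is quasi-finite, and if it is effective, then $\varphi$ is in the essential image.
\end{lem}
\begin{proof}
A $2$-morphism is a section of a pullback to $Y$ of the diagonal of $Z\to X$, which is representable and separated. Formal sections of such a morphism algebraize uniquely by (G), see the proof of \cite[Lem.~4.2]{HR14}. The graph of $\varphi$ is also a pullback of this diagonal. If $Y'\to Y\times_XZ$ algebraizes it, then $Y'\to Y$ is an isomorphism by (O).
\end{proof}

The \textbf{size} of a formal stack is the least Krull dimension of $B$ among its surjective charts $\spf B$. The empty stack has size $-1$. Passing to a closed substack does not increase the size. The exceptional divisor of any blow-up of a non-empty $\fml Z$ has smaller size than $\fml Z$, because it is a Cartier divisor and blowing up does not increase dimension.

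We call a quasi-finite morphism $\fml Z\to X$ \textbf{critical} if $\fml Z$ is proper, reduced, and non-empty, and every closed substack other than $\fml Z$ is effective over $X$. By noetherian induction and Lemma~\ref{lem:nil}, if $\fml Z\to X$ is not effective, then it has a critical closed substack that is not effective.

\begin{lem}\label{lem:devissage}
Let $\fml Z\to X$ be critical. Assume either that $X$ is a scheme, or that all quasi-finite morphisms from proper formal stacks of smaller size are effective, whatever their target. Let $Y\to X$ be a morphism from a proper $R$-stack with finite diagonal, and suppose that there are $X$-morphisms
\[
\cmpl Y\to\fml Y\to\fml Z,
\]
where the first is representable and faithfully flat, and the second is projective and somewhere dominant. Then $\fml Z\to X$ is effective.
\end{lem}
\begin{proof}
Lemma~\ref{lem:flatten} gives a non-zero deep ideal, with blow-up diagram $(\fml Z'\leftarrow\fml E\to\fml D)$, and a closed substack $\fml Y'\subseteq\fml Y\times_{\fml Z}\fml Z'$ that is faithfully flat over $\fml Z'$. The formal stack $\cmpl Y\times_{\fml Y}\fml Y'$ is projective over $\cmpl Y$, so by (G) it comes from a projective $Y$-stack. By Lemma~\ref{lem:flat}, $\fml Z'$ comes from a proper stack $Z'$ over $X$. By (G), $\fml E$ comes from a closed substack $E\subseteq Z'$. Since $\fml Z$ is critical, $\fml D$ comes from a proper stack $D$ over $X$.

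The $X$-morphism $\cmpl E\to\cmpl D$ algebraizes. If $X$ is a scheme, this follows from (T), as $D$ has finite stabilizers. Otherwise it follows from Lemma~\ref{lem:graph}, as $\fml E$ has smaller size. Now Proposition~\ref{prop:contract} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ex}]
We may assume that $X$ is quasi-compact. By Lemma~\ref{lem:graph} and (O), it suffices to show that every quasi-finite morphism $\fml Z\to X$ from a proper formal stack is effective.

\noindent\textbf{Projective case.} Let $X$ be a projective $R$-scheme. We may assume that $\fml Z$ is critical. Consider the stacks $Z_B$ attached to small morphisms to $X$. They are reduced, since they have faithfully flat covers by spectra of charts of $\fml Z$. The finite $B$-algebras $H^0(Z_B,\Orb)$ commute with flat base change. By (G), they define a finite morphism $\tilde X\to X$ through which $\fml Z$ factors, and $\tilde X\times_X\spec B$ is the coarse moduli space of $Z_B$ \cite{KM97}.

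By generic flatness of the inertia, $Z_B$ is a good gerbe over a dense open subset of its coarse space. The largest such subset commutes with flat base change. By (G), the reduced complements come from a nowhere dense closed subscheme $\Sigma\subset\tilde X$.

Let $P$ be an irreducible component of $\tilde X$. Choose an effective Cartier divisor $D\subset P$ that contains $\Sigma\cap P$. If $P$ has generic characteristic zero and $R$ has residue characteristic $p>0$, we also require $D$ to contain $V(p)$. Each $\fml Z\times_{\tilde X}mD$ is a closed substack of $\fml Z$ other than $\fml Z$. It is thus effective over $X$, and by (T) it is effective over $P$.

Proposition~\ref{prop:section}, applied to $\fml Z\times_{\tilde X}P$, gives a finite surjection $Y\to P$ and an $\tilde X$-morphism $\cmpl Y\to\fml Z$. This morphism is finite because $\fml Z$ has finite diagonal. It is somewhere dominant because $P$ is a component of $\tilde X$ and each $Z_B$ is homeomorphic to its coarse space. Lemma~\ref{lem:devissage}, with $\fml Y=\cmpl Y$, shows that $\fml Z$ is effective.

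\noindent\textbf{General case.} We use induction on the size of $\fml Z$, for all $X$ at once. By Corollary~\ref{cor:open}, we may replace $X$ by $X^{\pr}$. We may also assume that $\fml Z$ is critical. Let $X''\to X'\to X$ be as in Proposition~\ref{prop:chow}. The formal stack $\fml Z\times_XX''$ is proper, and it is quasi-finite over a projective scheme. By the projective case, it is the completion of a proper stack $Y$, which has finite diagonal by (O). Since $X''$ has finite stabilizers, the morphism $\cmpl Y\to X''$ algebraizes by (T). Lemma~\ref{lem:devissage}, with $\fml Y=\fml Z\times_XX'$, completes the proof.
\end{proof}

\section{Algebraicity of the Hilbert $2$-stack}\label{sec:alg}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $S$ is affine. The $2$-stacks $\HH{U/S}$, for $U\subseteq X$ open and quasi-compact, form an open cover of $\HH{X/S}$. So we may also assume that $X$ is quasi-compact.

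\noindent\textbf{Finitely presented case.} We may assume that $S$ is of finite type over $\Z$. We verify the conditions of Theorem~\ref{thm:artin} for the \'etale sheaf $F=\HH{X/S}$.

Condition (1) is a standard limit argument. Condition (2) follows from \cite[App.~A]{Hal17}: pushouts of algebraic stacks along a nilpotent closed immersion and an affine morphism exist, and they identify flat families over $A'\times_AB$ with compatible flat families over $A'$ and $B$. A morphism from the pushout to $X$ is a compatible pair of morphisms, and properness and quasi-finiteness are insensitive to nilpotents. Condition (3) follows from Theorem~\ref{thm:ex} and (O).

For (4), let $V\to F$ correspond to $f\colon Z\to V$. An extension of $V$ by $M$ over $F$ consists of an $S$-extension $V'$ of $V$ by $M$, an $X$-extension $Z'$ of $Z$ by $f^*M$, and a morphism $Z'\to V'$ that extends $f$ and induces the identity of $f^*M$. By Lemma~\ref{lem:exal},
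\[
\Exal_F(V,M)\simeq\Map(L_{V/S},M[1])\times_{\Map(f^*L_{V/S},f^*M[1])}\Map(L_{Z/X},f^*M[1]).
\]
The homotopy groups of the three terms are $\Ext$-groups of bounded above complexes with coherent cohomology. They are finitely generated when $M$ is, because $f$ is proper. Since $f$ is proper and flat, they are also coherent functors of $M$ \cite[Thm.~C]{Hal14}, and so they commute with products. The long exact homotopy sequence now gives (4).

\noindent\textbf{General case.} We argue as in \cite{HR15}. By \cite[Cor.~C]{Ryd23}, $X$ is the limit of an inverse system of finitely presented $S$-stacks $X_\lambda$ with affine transition maps. Let $F_\lambda\subseteq\HH{X/S}$ be the open locus where $Z\to X_\lambda\times_ST$ is quasi-finite. Every lift to $X$ of such a morphism is again quasi-finite. The fiber of $F_\lambda\to\HH{X_\lambda/S}$ over $Z$ is therefore the Weil restriction of the affine morphism $Z\times_{X_\lambda}X\to Z$ along $Z\to T$. This is affine over $T$ \cite[Thm.~2.3(i)]{HR15}, so $F_\lambda$ is algebraic.

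To see that the $F_\lambda$ cover $\HH{X/S}$, we may assume that $T=S$ is the spectrum of a field. The stacks $Z\times_{X_\lambda}Z$ form a decreasing system of closed substacks of a noetherian stack, with intersection $Z\times_XZ$. So for large $\lambda$ the projection $Z\times_{X_\lambda}Z\to Z$ is quasi-finite, and hence so is $Z\to X_\lambda$.

\noindent\textbf{The second diagonal.} The $2$-morphisms between two isomorphisms $Z\to Z'$ in $\HH{X/S}(T)$ are the sections of a pullback to $Z$ of the diagonal of $Z'\to X\times_ST$. This pullback is representable, separated, quasi-finite, and finitely presented. Its space of sections is quasi-affine over $T$ by \cite[Prop.~5.1]{HR14}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The locus $X^{\pr}$ is open by Corollary~\ref{cor:open}, and every object of $\HH{X/S}$ factors through it. So we may assume that $X=X^{\pr}$ and that $S$ is affine.

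Suppose that (3) holds. For an object $Z\to X\times_ST$, the relative inertia is closed in the inertia of $Z$, so it is finite over $Z$. The locus where it is trivial is open, and $Z\to T$ is closed. This gives (2). Moreover $Z\to X\times_ST$ is separated, so the diagonal of $\HS{X/S}$ is quasi-affine by \cite[Cor.~5.2]{HR14}. By Theorem~\ref{thm:main}, (2) implies (1), since $\HS{X/S}$ is a sheaf of $1$-groupoids.

Suppose that (3) fails. By the valuative criterion, there are a discrete valuation ring $\Lambda$, a point $a\in X(\Lambda)$, and an automorphism $\gamma\neq1$ of $a$ that is generically trivial. We may assume that $\Lambda$ is as in Lemma~\ref{lem:dvr}. Let $Q\to G=\Aut(a)$ be the homomorphism constructed there. By (T), $\gamma$ lifts to a non-trivial section of $Q$. Since $Q$ is separated, this section is generically non-trivial. Hence $Q_K\to G_K$ is not injective.

Let $Q'\subseteq Q$ be the schematic closure of $Q_K$, which is a proper flat group. By Lemma~\ref{lem:dvr}(2), $Q'_k$ is a closed subgroup of $G_k$ of the same dimension. So $\mathrm BQ'\to X\times_S\spec\Lambda$ is representable and quasi-finite over the closed point. By (O), it is an object of $\HH{X/S}(\Lambda)$. All its truncations lie in $\HS{X/S}$, but it is not representable over $K$. By Theorem~\ref{thm:ex}, the truncations have no other algebraization. Thus $\HS{X/S}$ has a formal object that is not effective, and (1) fails.
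\end{proof}

Finally, the Tate curve gives the familiar obstruction to dropping quasi-separatedness.

\begin{ex}\label{ex:tate}
Let $R=\mathbb C[\![q]\!]$, and let $Y$ be the regular model of $\mathbb G_m$ whose closed fiber is an infinite chain of projective lines. Multiplication by $q$ generates a free action of $\Z$. The quotient $X=Y/\Z$ is an algebraic space, locally of finite type over $R$, and each $X_n$ is proper and flat over $R_n$. So the identities of the $X_n$ form a formal object of $\HH{X/R}$. If $Z\to X$ algebraized it, then $Z$ would be a proper regular algebraic space. The $\Z$-torsor $Y\times_XZ\to Z$ would be trivial, since $Z$ is normal and noetherian. But its closed fiber is connected. Hence $\HH{X/R}$ is not algebraic.
\end{ex}

\appendix
\section{Square-zero extensions}
For a morphism $Z\to X$ and a quasi-coherent sheaf $M$ on $Z$, let $\Exal_X(Z,M)$ be the space of square-zero extensions of $Z$ by $M$ over $X$. The following lemma is due to Illusie \cite[III]{Ill71} for schemes and diagrams of schemes, and to Olsson \cite{Ols06} for representable morphisms. Deformations of stacks are treated by Aoki \cite{Aok05} and Pridham \cite[\S8]{Pri13}. We recall their argument, since we need it for arbitrary $M$.

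\begin{lem}\label{lem:exal}
Let $Z\to X$ be a morphism of noetherian stacks over an affine scheme $S$.
\begin{enumerate}
\item There is an equivalence $\Exal_X(Z,M)\simeq\Map(L_{Z/X},M[1])$, natural in $M$.
\item Let $f\colon Z\to V$ be a morphism to an affine $S$-scheme. Let $Z'$ and $V'$ be extensions of $Z$ and $V$ by $M$ and $N$, and let $\varphi\colon f^*N\to M$ be linear. The extensions $Z'\to V'$ of $f$ that induce $\varphi$ correspond to the homotopies between the two resulting maps $Lf^*L_{V/S}\to M[1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Statement (2) is smooth-local on $Z'$, so it follows from the case of schemes. The map in (1) sends $Z'$ to $L_{Z/X}\to L_{Z/Z'}\to M[1]$. Let $U\to Z$ be a smooth affine presentation, with nerve $U^\bullet$. Every extension of $U^\bullet$ by the pullback of $M$ is again a smooth groupoid, because a morphism of extensions that is an isomorphism on ideals is an isomorphism. So such an extension amounts to an extension $Z'$ together with a smooth lift of $U$. We obtain a commutative square
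\[
\xymatrix@-0.8pc{\Exal_X(U^\bullet,M)\ar[r]\ar[d]&\Map(L_{U^\bullet/X},M[1])\ar[d]\\ \Exal_X(Z,M)\ar[r]&\Map(L_{Z/X},M[1]),}
\]
whose top arrow is an equivalence by the representable case.

Since $U$ is affine and smooth over $Z$, the left arrow is surjective on components, with fibers $\mathrm B\Hom_U(\Omega_{U/Z},M)$. The simplicial module $\Omega_{U^\bullet/Z}$ is freely generated by $\Omega_{U/Z}$. Hence $\RHom(\Omega_{U^\bullet/Z},M)=\Hom_U(\Omega_{U/Z},M)$, and the right arrow is also surjective with the same fibers. The map on fibers is the equivalence for the representable morphism $U\to Z'$. So the bottom arrow is an equivalence.
\end{proof}

\section{Artin's criterion for higher stacks}
The criterion below is a variant of Hall's \cite[Thm.~A]{Hal17} for $n$-stacks, and the proof follows his. The use of products to prove openness of versality also appears in an argument of Bhatt recorded in \cite{Stacks}. For a morphism $V\to F$, we write $\Exal_F(V,M)$ for the space of square-zero extensions of $V$ by $M$ over $F$.

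\begin{thm}\label{thm:artin}
Let $S$ be an affine scheme of finite type over $\Z$, and let $F$ be an \'etale sheaf of $n$-groupoids on affine $S$-schemes. Assume that:
\begin{enumerate}
\item $F$ commutes with filtered colimits of algebras;
\item $F(A'\times_AB)\simeq F(A')\times_{F(A)}F(B)$ whenever $A'\to A$ is surjective with nilpotent kernel;
\item $F(R)\simeq\varprojlim F(R/\fml m^{j})$ for every complete noetherian local algebra $(R,\fml m)$ with finite residue field;
\item for every $V\to F$ with $V$ affine of finite type, $\Exal_F(V,-)$ commutes with products, and its homotopy groups are finitely generated on finitely generated modules.
\end{enumerate}
Then $F$ is an algebraic $n$-stack, locally of finite presentation over $S$.
\end{thm}
\begin{proof}
We use induction on $n$, starting from $n=-2$, where $F=S$. Let $V$ and $T$ be affine $F$-schemes of finite type over $S$. Then $V\times_FT$ is a sheaf of $(n-1)$-groupoids over $V\times_ST$. It satisfies (1)--(4), because $\Exal$ commutes with fiber products of the target. By induction and (1), the diagonal of $F$ is representable and locally of finite presentation. Closed points of schemes of finite type over $S$ have finite residue fields. So it suffices to find a formally smooth morphism $V\to F$, with $V$ of finite type, through each $\xi\in F(k)$ with $k$ a finite field.

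Write $E_V=\pi_0\Exal_F(V,-)$. A class in $E_V(M)$ vanishes exactly when the extension retracts onto $V$ over $F$. The functor $E_V$ is linear by (4), is half exact by (2), and commutes with filtered colimits by (1).

\noindent\textbf{Versal deformations.} We follow Schlessinger's construction. Put $R_0=k$, and let $\spec R_{j+1}\to F$ be the universal extension of $\spec R_j$ by the dual of $E_{R_j}(k)$. By (2), the following lifting property holds. If $\spec A'$ is an $F$-extension by $k$ of a local artinian scheme $\spec A$ with residue field $k$, then every $F$-morphism $\spec A\to\spec R_j$ extends to an $F$-morphism $\spec A'\to\spec R_{j+1}$.

The relative cotangent space of $R_j$ over $S$ is independent of $j\geq1$. Otherwise some non-zero class in $E_{R_j}(k)$ would have underlying algebra $R_j\times_kk[\epsilon]$. But $\spec k[\epsilon]$ maps to $\spec R_1$ over $F$, so by (2) this class vanishes. Hence $R=\varprojlim R_j$ is a complete noetherian local ring, and (3) gives a point of $F(R)$. It is an effective versal deformation for the limit preserving functor $\pi_0F$.

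By Artin's algebraization theorem \cite[Thm.~1.6]{Art69}, there are $V=\spec A\to F$ of finite type over $S$ and a closed point $v$ whose infinitesimal neighborhoods are isomorphic over $F$ to those in $\spec R$. Each instance of the lifting property involves only one neighborhood, so the property holds for $(V,v)$. By the Artin--Rees lemma, an extension of $V$ by $\kappa(v)$ is the pushout of an extension of such a neighborhood. Hence $E_V(\kappa(v))=0$.

\noindent\textbf{Openness.} We use Nakayama's lemma for half exact functors \cite{OB72}: if $u$ is a closed point and $E_V(\kappa(u))=0$, then $E_V(M)_u=0$ for every $M$. Let $\Sigma$ be the set of closed points $u$ with $E_V(\kappa(u))\neq0$. Choose an element of
\[
E_V\Bigl(\prod_{u\in\Sigma}\kappa(u)\Bigr)=\prod_{u\in\Sigma}E_V(\kappa(u))
\]
whose components are all non-zero. It is killed by some $a\in A$ that does not vanish at $v$. Then $a$ vanishes on $\Sigma$, so $E_V$ vanishes on all $A[1/a]$-modules.

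Finally, let $T\subseteq T'$ be a square-zero extension of affine schemes over $F$, and let $T\to\spec A[1/a]$ be an $F$-morphism. By (2), $V\amalg_TT'$ is an $F$-extension of $V$ by an $A[1/a]$-module. It therefore retracts onto $V$, and the retraction extends the given morphism to $T'$. Thus $\spec A[1/a]\to F$ is formally smooth.
\end{proof}

\begin{thebibliography}{Stacks}
\bibitem[Aok05]{Aok05} M. Aoki, \emph{Deformation theory of algebraic stacks}, Compos. Math. \textbf{141} (2005), 19--34.
\bibitem[Art69]{Art69} M. Artin, \emph{Algebraization of formal moduli. I}, Global Analysis, Univ. Tokyo Press, 1969, 21--71.
\bibitem[Art70]{Art70} M. Artin, \emph{Algebraization of formal moduli. II. Existence of modifications}, Ann. of Math. \textbf{91} (1970), 88--135.
\bibitem[Art74]{Art74} M. Artin, \emph{Versal deformations and algebraic stacks}, Invent. Math. \textbf{27} (1974), 165--189.
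\bibitem[Elk73]{Elk73} R. Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. \textbf{6} (1973), 553--603.
\bibitem[Gir71]{Gir71} J. Giraud, \emph{Cohomologie non ab\'elienne}, Springer, 1971.
\bibitem[Hal14]{Hal14} J. Hall, \emph{Cohomology and base change for algebraic stacks}, Math. Z. \textbf{278} (2014), 401--429.
\bibitem[Hal17]{Hal17} J. Hall, \emph{Openness of versality via coherent functors}, J. Reine Angew. Math. \textbf{722} (2017), 137--182.
\bibitem[HR14]{HR14} J. Hall and D. Rydh, \emph{The Hilbert stack}, Adv. Math. \textbf{253} (2014), 194--233.
\bibitem[HR15]{HR15} J. Hall and D. Rydh, \emph{General Hilbert stacks and Quot schemes}, Michigan Math. J. \textbf{64} (2015), 335--347.
\bibitem[HR18]{HR18} J. Hall and D. Rydh, \emph{Addendum to ``\'Etale d\'evissage, descent and pushouts of stacks''}, J. Algebra \textbf{498} (2018), 398--412.
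\bibitem[HR19]{HR19} J. Hall and D. Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.
\bibitem[Ill71]{Ill71} L. Illusie, \emph{Complexe cotangent et d\'eformations. I}, Lecture Notes in Math. 239, Springer, 1971.
\bibitem[KM97]{KM97} S. Keel and S. Mori, \emph{Quotients by groupoids}, Ann. of Math. \textbf{145} (1997), 193--213.
\bibitem[KS21]{KS21} K. Kurano and K. Shimomoto, \emph{Ideal-adic completion of quasi-excellent rings (after Gabber)}, Kyoto J. Math. \textbf{61} (2021), 707--722.
\bibitem[LS08]{LS08} C. Lundkvist and R. Skjelnes, \emph{Non-effective deformations of Grothendieck's Hilbert functor}, Math. Z. \textbf{258} (2008), 513--519.
\bibitem[OB72]{OB72} A. Ogus and G. Bergman, \emph{Nakayama's lemma for half-exact functors}, Proc. Amer. Math. Soc. \textbf{31} (1972), 67--74.
\bibitem[Ols05]{Ols05} M. Olsson, \emph{On proper coverings of Artin stacks}, Adv. Math. \textbf{198} (2005), 93--106.
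\bibitem[Ols06]{Ols06} M. Olsson, \emph{Deformation theory of representable morphisms of algebraic stacks}, Math. Z. \textbf{253} (2006), 25--62.
\bibitem[Pop86]{Pop86} D. Popescu, \emph{General N\'eron desingularization and approximation}, Nagoya Math. J. \textbf{104} (1986), 85--115.
\bibitem[Pri13]{Pri13} J. P. Pridham, \emph{Presenting higher stacks as simplicial schemes}, Adv. Math. \textbf{238} (2013), 184--245.
\bibitem[RG71]{RG71} M. Raynaud and L. Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. \textbf{13} (1971), 1--89.
\bibitem[Ryd11]{Ryd11} D. Rydh, \emph{Representability of Hilbert schemes and Hilbert stacks of points}, Comm. Algebra \textbf{39} (2011), 2632--2646.
\bibitem[Ryd15]{Ryd15} D. Rydh, \emph{Noetherian approximation of algebraic spaces and stacks}, J. Algebra \textbf{422} (2015), 105--147.
\bibitem[Ryd23]{Ryd23} D. Rydh, \emph{Absolute noetherian approximation of algebraic stacks}, arXiv:2311.09208.
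\bibitem[SGA4]{SGA4} M. Artin, A. Grothendieck, and J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Lecture Notes in Math. 269, 270, 305, Springer, 1972--1973.
\bibitem[Stacks]{Stacks} The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Artin's Axioms''.
\end{thebibliography}
\end{document}
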